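# Critical behavior of the length of the longest increasing subsequences of heavy-tailed random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the growth exponent $\theta$ of the longest increasing subsequence of a symmetric random walk with tail index $\nu$ approaches its finite-variance value $1/2$. We prove that $\theta<1/\nu$ for all $1<\nu<2$ and that
$$\theta=\frac1\nu-(2-\nu)^{[1+o(1)]/(2-\nu)}\qquad\text{as }\nu\uparrow2,$$
where $\theta$ may be either the lower or the upper growth exponent. The approach to $1/2$ is therefore continuous, with critical exponent $z=1$ and amplitude $1/4$. The exponent agrees with $1/\nu$ to all orders in $2-\nu$ but is not analytic at $\nu=2$. The results apply to Student's $t$, symmetric stable, and discrete power-law step increments.

## I. Introduction

A longest increasing subsequence (LIS) of $(X_1,\dots,X_n)$ is a subsequence $X_{i_1}\le\dots\le X_{i_L}$, $i_1<\dots<i_L$, with as many terms as possible. We denote its length by $L_n$. For random permutations, both the growth of $L_n$ and its fluctuations are known exactly [1,2]. Much less is known when the sequence is a random walk, $X_t=\xi_1+\dots+\xi_t$, with independent and identically distributed increments.

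Angel, Balka, and Peres [3] proved that $\mathbb E(L_n)=n^{1/2+o(1)}$ for centered increments of finite positive variance. Pemantle and Peres [4] showed that heavy tails change the exponent. They placed it between $0.690$ and $0.815$ for an ultra-fat tailed walk, and proved that it exceeds $1/2$ for symmetric stable walks of sufficiently small index. Between these extremes lie the symmetric step distributions with
$$\phi(\xi)\sim \text{const}\times|\xi|^{-1-\nu},\qquad |\xi|\to\infty,\qquad 1<\nu<2. \tag{1}$$
To our knowledge, the published work on this range is numerical [5–7].

Mendonça, Schawe, and Hartmann [6] fitted an exponent $\theta(\nu)$ for Student's $t$ increments and found that it falls from about $0.70$ at $\nu=1/2$ to about $1/2$ near $\nu=2$. They asked whether this is a continuous transition governed by a power $(\nu_c-\nu)^z$. Their data did not single out a value of $z$, and they judged that much longer walks would be needed. Mendonça and Freire [7] recently obtained a similar picture for walks on the integers.

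Here we answer the question analytically. Throughout, $\phi$ is symmetric, obeys (1), and is either a positive continuous density or a probability mass function on $\mathbb Z$. Put
$$\theta_-=\liminf_{n\to\infty}\frac{\ln\mathbb E(L_n)}{\ln n},\qquad \theta_+=\limsup_{n\to\infty}\frac{\ln\mathbb E(L_n)}{\ln n},\qquad \epsilon=2-\nu,\qquad\Lambda=\ln\frac1\epsilon .$$

**Theorem.** *(i) For every $1<\nu<2$ we have $\theta_+<1/\nu$.*

*(ii) There is an absolute constant $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$,*
$$\frac1\nu-\big(\epsilon\Lambda^{8}\big)^{1/\epsilon}\ \le\ \theta_-\ \le\ \theta_+\ \le\ \frac1\nu-\big(\epsilon\Lambda^{-6}\big)^{1/\epsilon}. \tag{2}$$

In particular, for every fixed $k$,
$$\theta_\pm=\frac12+\frac{\epsilon}{4}+\frac{\epsilon^2}{8}+\dots+\frac{\epsilon^k}{2^{k+1}}+O(\epsilon^{k+1}), \tag{3}$$
so that $\nu_c=2$ and $z=1$.

The following picture guides the proof. The walk spreads over about $n^{1/\nu}$ unit cells, and the question is how many of them an increasing subsequence can use. We assign a cost to visiting prescribed places in a prescribed order. Visiting $K$ consecutive cells costs about $K^\epsilon$ times as much as going straight from the first to the last. The freedom to omit a few cells offsets this growth while the cost ratio is below about $1/\epsilon$, but not beyond. Solving $K^\epsilon\approx1/\epsilon$ suggests that a fraction $1/K\approx\epsilon^{1/\epsilon}$ of the cells is lost on each scale.

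Several ingredients have precedents. The local time argument behind Eq. (16) is adapted from [3]. For fractional Brownian motion of index $H$, that argument bounds the dimension of a set of monotonicity by $\max\{H,1-H\}$ [8], which points to the non-strict bound $1/\nu$ here. The high cost of visiting every cell is a discrete counterpart of Evans's theorem that a symmetric Lévy process without Gaussian part has no increasing right inverse [9]. Our cost is closely related to the $\sigma$-finite path measures of Najnudel, Roynette, and Yor [10], although we derive the properties we need directly.

Section II defines the cost. Sections III and IV prove the lower and upper bounds, and Section V discusses the results.

## II. The cost of an increasing subsequence

### A. Reduction to walks on the integers

We work with a symmetric, irreducible, aperiodic random walk $Y$ on $\mathbb Z$ whose characteristic function $\chi(k)=\mathbb E(e^{ikY_1})$ obeys
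$$1-\chi(k)\sim\gamma|k|^\nu\qquad(k\to0) \tag{4}$$
for some $\gamma>0$. We prove the lower bound for its *strictly* increasing subsequences and the upper bounds for its *weakly* increasing subsequences. This covers integer-valued increments obeying (1).

Densities reduce to this case by a splitting construction of Nummelin's type [11]. Let $p_0=\inf_{|x-y|\le1}\phi(x)/\phi(y)>0$, and let $[x]$ be the integer nearest to $x$. Given the whole walk $X$, mark each time $t$ independently with probability
$$\frac{p_0}{\phi(X_t-X_{t-1})}\int_{-1/2}^{1/2}\phi([X_t]+z-X_{t-1})\,dz\ \in\ [p_0^2,1].$$
Given only the past, $t$ is marked with probability $p_0$. If it is marked, $X_t-[X_t]$ is uniform and independent of $[X_t]$ and of the past. Hence, if $\sigma_0<\sigma_1<\cdots$ are the marked times, $Y_j=[X_{\sigma_j}]-[X_{\sigma_0}]$ is a symmetric random walk that can make any integer step. Since $\sigma_j/j\to1/p_0$, Lévy's maximal inequality gives $Y_j-X_{\lfloor j/p_0\rfloor}=o(j^{1/\nu})$ in probability. Thus $Y_j/j^{1/\nu}$ has a symmetric $\nu$-stable limit, which gives (4).

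A strictly increasing subsequence of $Y$ yields one of $X$, and $\sigma_{\lfloor p_0n/2\rfloor}\le n$ except with exponentially small probability. Conversely, the marked terms of an LIS of $X$ yield a weakly increasing subsequence of $Y_0,\dots,Y_{n-1}$ of mean length at least $p_0^2\,\mathbb E(L_n)$. Both bounds therefore pass from $Y$ to $X$.

From now on $C$ denotes constants that depend only on $\nu$ and stay bounded as $\nu\uparrow2$. How large a "large" time or height must be may depend on the walk and on all fixed parameters.

The walk $Y$ is recurrent, with potential kernel
$$a(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos kx}{1-\chi(k)}\,dk\ \sim\ \frac{|x|^{\nu-1}}{\pi\gamma}\int_0^\infty\frac{1-\cos k}{k^\nu}\,dk . \tag{5}$$
Let $\ell^y_t=\#\{s<t:Y_s=y\}$. We use two classical facts [12]. The process $a(Y_t-y)-\ell_t^y$ is a martingale, and the Green function of the walk killed at $0$ is $a(x)+a(y)-a(x-y)$. The second fact shows that $a$ is subadditive. We write $\bar a(h)=\max_{|x|\le h}a(x)$, so that $\bar a(h)\sim a(h)$.

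Fourier inversion, Lévy's inequality, and the formula $\mathbb E|Y_t|=\frac2\pi\int_0^\infty(1-\chi^t)k^{-2}dk$ give, for large $t$,
$$\max_x\mathbb P(Y_t=x)\le C(\gamma t)^{-1/\nu},\qquad \mathbb E\max_{s\le t}|Y_s|\le C(\gamma t)^{1/\nu}. \tag{6}$$

### B. Patterns and their cost

The walk *reads* a word $(x_1,\dots,x_k)$ of integers if $Y_{t_i}=x_i$ for some $t_1\le\dots\le t_k$. A *pattern* $U$ is a finite nonempty set of words, and $T=T_U$ is the first time by which one of them has been read. Recurrence and the finiteness of the Green function give $T<\infty$ and $\mathbb E_x(\ell^y_T)<\infty$.

The *cost* of $U$ from the starting point $x$ is
$$c_x(U)=\mathbb E_x\big[\ell_T^y+a(x-y)-a(Y_T-y)\big]=\lim_{t\to\infty}\mathbb E_x\big[a(Y_t-y);\,T>t\big]. \tag{7}$$
The second equality follows by stopping the martingale at $T\wedge t$. The limit does not depend on $y$, because $|a(z-y)-a(z)|\le a(y)$. We abbreviate $c=c_0$.

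A *run* is a reading of a pattern begun at some stopping time. At any time $t$ up to its completion time $T$, what remains to be read is again a pattern. By the Markov property, its cost from $Y_t$, which we call the *remaining cost*, is
$$R(t)=\mathbb E\big[\ell^y_T-a(Y_T-y)\mid\mathcal F_t\big]-\ell_t^y+a(Y_t-y). \tag{8}$$
Equations (7) and (8) have four consequences.

**(C1)** If $T_V\le T_U$ on every path, then $c_x(V)\le c_x(U)$. The single letter $y$ costs $a(x-y)$, and a pattern whose words all end in $y$ costs at least that. A pattern with letters in $[y,y+h]$ costs at least $a(x-y)-\bar a(h)$.

**(C2)** For a stopping time $S\le T_U$,
$$c_x(U)-\mathbb E_xR(S)=\mathbb E_x[\ell^y_S+a(x-y)-a(Y_S-y)].$$
The right side is nonnegative by Fatou's lemma, and equals $c_x(V)$ if $S=T_V$.

**(C3)** Consequently, concatenation obeys $c_x(UV)=c_x(U)+\mathbb E_x[c_{Y_{T_U}}(V)]$. Prefixing a single letter gives $|c_x(U)-c_{x'}(U)|\le a(x-x')$.

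**(C4)** The difference of the remaining costs of two runs begun together is a uniformly integrable martingale until one of them is completed.

A *stack* of patterns with letters in $[0,h]$ is the concatenation of their translates by $0,h,2h,\dots$. We call these translates layers $0,1,2,\dots$. A run clears the layers one after another, and beginning a layer earlier never leads to clearing it later.

## III. Lower bound on the exponent

### A. The saving produced by a short easy stretch

A *bridge* of height $h$ is a pattern whose words increase strictly from $0$ to $h$. A stack of bridges is a bridge, once the repeated letters at the junctions are merged. By (C3), its cost is the sum of the costs of its layers.

The next lemma shows that allowing an easier bridge in one short stretch, chosen with hindsight, saves almost as much as allowing it everywhere.

**Lemma 1.** *Let $q\ge4$, $b$, $M$ be positive integers with $q\mid b$, and let $K=Mb$. Put $A=a(h)$ and suppose that $a(x)\ge xA/(2h)$ for $h\le x\le Kh$. Let $U\subset U'$ be bridges of height $h$ with $c(U')\le wA$ and $c(U)\le(w+\delta)A$, where $w\ge2$, $0<\delta\le1$, and*
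$$\delta b\ge64q^2w^2,\qquad \delta\ln K\le2^{-12}q^{-2}. \tag{9}$$
*Let $V$ consist of the stacks of $K$ words, at most $b$ from $U'$ and the others from $U$. Then*
$$c(V)\le KA\,(w+6\delta/q).$$

*Proof.* Write $u=c(U)=vA$ and $u'=c(U')$. Since $c(V)\le Ku$, we may assume $v>w+\delta/q$. Thus $2\le v\le2w$. Let $b'\le b$ be the least integer with
$$\Delta:=b'(u-u')\ge b(u-wA).$$
Then $\delta bA/q\le\Delta\le\delta bA+u\le2\delta bA$, and (9) gives $\Delta/q\ge16uv$.

Consider a reference run of the stack of $K$ copies of $U$. Let $T$ be its completion time and $\tau_k$ the time at which it has cleared $kb$ layers. For $0\le j<M$, let run $j$ use $U'$ in layers $jb,\dots,jb+b'-1$ and $U$ elsewhere. It is never behind the reference run, so it is completed at a time $T_j\le T$. With $G_j=\ell^{Kh}_T-\ell^{Kh}_{T_j}\ge0$, Eq. (7) gives
$$c(V)\le Ku-\mathbb E\big(\max_jG_j\big). \tag{10}$$
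For $t\le T_j$, the martingale $D_j(t)=\mathbb E(G_j\mid\mathcal F_t)$ is the difference of the two remaining costs, and $D_j(0)=D_j(\tau_j)=\Delta$. We show that $D_j$ usually becomes small quickly, so that the gains $G_j$ come from almost disjoint events.

*Stages.* Fix $j$. We follow $D_j$ in stages, starting when the reference run has cleared $(j+1-1/q)b$ layers and stopping in any case at $T_j$. Let $D$ be the value of $D_j$ when a stage is due to start. If $D<2\Delta/q$, we *discard* run $j$ and stop. Otherwise the stage lasts until the reference run has cleared
$$m=\lfloor D/(32uv)\rfloor\ge1$$
more layers. Let $\zeta$ be the sum of $m$ over all stages begun.

At the start of a stage, suppose that the reference run has just cleared $i$ layers and run $j$ has cleared $i+d$. Their remaining costs are $(K-i)u$ and at least $(K-i-d-1)u-\Delta/q$, since at most $b'/q$ easy layers remain. Hence $D\le(d+1)u+D/2$. It follows that $d\ge D/(4u)$ and $m\le d/(8v)$.

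The $m$ layers of the stage cost $mu$. If the walk enters $I=[(i+d)h,(i+d+1)h]$ before they are cleared, their remaining cost is at least $(d-m)A/2\ge dA/4$. By (C2), this has conditional probability at most $4mv/d\le1/2$.

If the walk avoids $I$, run $j$ makes no progress in its current layer. Its remaining cost then changes by at most $a(mh)\le mA$, while that of the reference run falls by $mu$. Thus, with conditional probability at least $1/2$, the stage lowers $D_j$ by at least $mu/2$.

*Total length of the stages.* The function $f(x)=x\ln(x/\Delta)$ is convex, with $f''\ge1/D$ on $(0,D]$. Since $D_j$ is a martingale, a stage increases $f(D_j)$ in conditional mean by at least
$$\frac12\,\frac{(mu/2)^2}{2D}\ge\frac{mA}{1024},$$
where we used $m\ge D/(64uv)$.

At the start of the procedure $\mathbb Ef(D_j)\ge0$, by Jensen's inequality. At its end $D_j\le2Ku\le K\Delta$, so $\mathbb Ef(D_j)\le\Delta\ln K$. Therefore
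$$\mathbb E(\zeta)\le2048\,\delta b\ln K .$$

*Overlap of the gains.* For $j<k<M$, let $E_{jk}\in\mathcal F_{\tau_k}$ be the event that run $j$ has not been discarded by time $\tau_k$. On $E_{jk}\cap\{T_j>\tau_k\}$ we have $\zeta\ge(k-j-1+1/q)b\ge(k-j)b/q$. On $\{T_j\le\tau_k\}$ we have $D_j(T_j)\ge(M-k)bu$, an event of probability at most $\delta/(M-k)$ by Markov's inequality. Hence, by (9),
$$\sum_{k>j}\mathbb P(E_{jk})\le\frac qb\,\mathbb E(\zeta)+\delta(1+\ln K)\le\frac1q .$$

Let $\tilde G_j$ be $0$ if run $j$ is discarded and $G_j$ otherwise. Then $\mathbb E(\tilde G_j)\ge\Delta(1-2/q)$. Moreover,
$$\mathbb E\min(\tilde G_j,\tilde G_k)\le\mathbb E(G_k;E_{jk})=\Delta\,\mathbb P(E_{jk}).$$
The maximum of nonnegative numbers is at least their sum minus the sum of their pairwise minima. Thus $\mathbb E(\max_jG_j)\ge M\Delta(1-3/q)$. Substitute this in (10) and use $K(u-wA)\le M\Delta\le2K\delta A$. ∎

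### B. Iteration over scales

For small $\epsilon$, choose
$$q=\lceil\Lambda\rceil,\qquad b=q\lceil\epsilon^{-4}\rceil,\qquad M=\lceil e^{\Lambda^2}\rceil,\qquad K=Mb,\qquad \mu=\frac{\epsilon\ln K}{q-13}.$$
Let $w_i=2e^{i\mu}$, and let $N$ be the largest integer with $w_N\le1/(\epsilon\Lambda^7)$. Put $h_k=h_0K^k$. Since $K^\epsilon$ is close to $1$, Eq. (5) lets us take $h_0$ so large that every $h=h_k$ satisfies the hypothesis on $a$ in Lemma 1, and also
$$Ka(h)/a(Kh)\le K^\epsilon e^\mu=e^{(q-12)\mu}. \tag{11}$$

Let $U(h,m)$ be the bridge of all strictly increasing words from $0$ to $h$ with at least $m$ steps. Let $g_k(i)$ be the largest value of $m/h_k$ for which $c(U(h_k,m))\le w_i\,a(h_k)$. It is nondecreasing in $i$. The word $(0,h_k)$ shows that $g_k(i)\ge1/h_k$ for $i\ge0$.

For $q\le i\le N$, apply Lemma 1 with $w=w_{i-q}$ and $w+\delta=w_{i+1}$. Here $\ln K=\Lambda^2+O(\Lambda)$ and $\epsilon\le\delta\le2q\mu w\le3\Lambda^{-5}$, so (9) holds for small $\epsilon$. By (11), the resulting bridge costs at most $Ka(h_k)w(1+12\mu)\le w_i\,a(h_{k+1})$. Counting the steps in its words gives
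$$g_{k+1}(i)\ge\Big(1-\frac1M\Big)g_k(i+1)+\frac1M\,g_k(i-q). \tag{12}$$

Set $\beta=(2/M)^{1/q}\le1/2$, $\psi(i)=1-\beta^{\,i-q}$, and $\eta=\beta^{N-q}$. We claim that
$$g_k(i)\ge h_0^{-1}(1-\eta)^k\,\psi(i),\qquad0\le i\le N. \tag{13}$$
This is clear for $k=0$, and for $i\le q$, where $\psi\le0$. For $q<i<N$, the induction step follows from (12) and
$$\Big(1-\frac1M\Big)\psi(i+1)+\frac{\psi(i-q)}M\ge1-\beta^{\,i-q}\Big(\beta+\frac12\Big)\ge\psi(i).$$
For $i=N$ we first use $g_k(N+1)\ge g_k(N)$. The same computation then gives $1-\frac32\eta\ge(1-\eta)\psi(N)$, which proves (13).

We have obtained bridges of height $h=h_k$ and cost at most $w_Na(h)$, all of whose words have at least $K^k(1-\eta)^{k+1}$ steps. If $T$ is the reading time of such a bridge, (C1) and (C2) give
$$\mathbb E[a(Y_n-h);\,T>n]\le w_Na(h).$$
Take $n=\lceil \kappa h^\nu\rceil$, with $\kappa$ large and independent of $k$. By (5) and (6), $\mathbb P[a(Y_n-h)<4w_Na(h)]\le1/4$, so $\mathbb P(T\le n)\ge1/2$. These values of $n$ grow geometrically and $L_n$ is monotone, whence
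$$\theta_-\ge\frac1\nu\Big[1+\frac{\ln(1-\eta)}{\ln K}\Big]\ge\frac1\nu-\eta .$$
Finally, our choice of parameters gives
$$\ln\frac1\eta=\frac{N-q}{q}\,\ln\frac M2=\frac{\Lambda-7\ln\Lambda+O(1)}{\epsilon}.$$
This proves the lower bound in (2).

## IV. Upper bound on the exponent

### A. From the cost of filling an interval to the exponent

Divide $[0,Hr)$ into $H$ cells of length $r$. Let $F_r(H,\eta)$ be the pattern whose words take one letter, in increasing order, from each of more than $(1-\eta)H$ of the cells. Reading it is called *filling* the interval.

**Lemma 2.** *There is a constant $C_1$, depending only on $\nu$ and bounded as $\nu\uparrow2$, with the following property. Let $Q\ge2$ and $p\ge1$ be integers with $Q^\epsilon\ge C_1\ln Q$, let $H=Q^p$, and let $0<\eta<1$. If*
$$c\big(F_r(H,\eta)\big)\ge Q^7\,\bar a(Hr)\quad\text{for all large }r, \tag{14}$$
*then $\theta_+\le\nu^{-1}[1-\eta/(2\ln H)]$.*

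*Proof.* Taking $C_1$ large makes $Q$ large. Partition $\mathbb Z$ into $j$-*cells* $[xQ^j,(x+1)Q^j)$. Partition time likewise into $j$-*periods* of length $t_j$, the power of $2$ with $Q^{j\nu}\le\gamma t_j<2Q^{j\nu}$. The periods form a tree in which each vertex has at most $2Q^\nu\le B:=2Q^2$ children. We use only levels $j\ge j_0$, with $j_0$ large and fixed.

*Visits to one cell.* For a $j$-period $P$, let $W(P)$ be the largest number of its children during which one and the same $(j-1)$-cell is visited. Fix such a cell, put $t=t_{j-1}$, and number the children $k=0,1,\dots$. From any starting point, child $k\ge1$ contains a visit to the cell with probability at most
$$\max_x\mathbb P(Y_{kt}=x)\,\Big(Q^{j-1}+2\,\mathbb E\max_{s\le t}|Y_s|\Big)\le Ck^{-1/\nu}.$$
The mean number of such children is thus at most $CQ^{\nu-1}$. By Markov's inequality and the Markov property, their number has an exponential tail on this scale, even conditionally on the cell being visited. By (6), on average at most $CQ$ cells are visited. Summing over cells, and conditioning on the past of $P$, we get
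$$\mathbb E\big[e^{W(P)/(CQ^{\nu-1})}\mid\text{past}\big]\le CQ. \tag{15}$$

*Filled cells.* Let $W'(P)$ be the largest number of disjoint time intervals in $P$ during each of which some $(j-3)$-cell is filled. Let $\pi$ be the probability that a given such cell is filled within $t_j$ steps, starting from one of its sites $x$.

Make repeated attempts of $t_j$ steps, returning to $x$ after each one. Equation (7) with $y=x$, Wald's identity, and (14) give
$$Q^7\bar a(Q^{j-3})\le\bar a(Q^{j-3})+\frac1\pi\sum_{s<t_j}\mathbb P(Y_s=0).$$
The sum is at most $CQ^3\bar a(Q^{j-3})$ by (5) and (6), so $\pi\le CQ^{-4}$. On average at most $CQ^3$ of these cells are visited in $P$. Hence some cell is filled with probability at most $C/Q\le1/10$, from any starting point. Restarting after each filling gives $\mathbb P(W'\ge k\mid\text{past})\le10^{-k}$, and so $\mathbb E(e^{W'}\mid\text{past})\le2$.

*A bound for all subtrees.* Let $n=t_m$. The tree rooted at $[0,n)$ has at most $(eB)^S$ rooted subtrees with $S$ vertices. For a fixed subtree and level $j$, successive conditioning in (15) shows that the sum of $W/(CQ^{\nu-1})$ over its $j$-periods exceeds $4(S+m)\ln Q$ with probability at most $(CQ)^SQ^{-4(S+m)}$. The same holds for the sum of $W'$.

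By a union bound, outside an event of probability at most $2mQ^{-4m}=o(1/n)$, both sums are at most $4(S+m)\ln Q$ for all subtrees and levels. We work outside this event.

*Counting.* Let $\mathcal A\subset[0,n)$ be a set of times along which $Y$ is weakly increasing. Let $O_j$ be the number of $j$-cells meeting $Y(\mathcal A)$, and $N_j$ the number of $j$-periods meeting $\mathcal A$. The periods of levels $j,\dots,m$ that meet $\mathcal A$ form a rooted subtree of size $S_j=\sum_{i=j}^mN_i$.

By monotonicity, there are fewer than $O_j$ periods of level $j+1$ in which the subsequence uses more than one $j$-cell. In any other period $P$ of that level, $\mathcal A$ meets at most $W(P)$ children. Therefore
$$N_j\le BO_j+CQ^{\nu-1}(S_{j+1}+m)\ln Q. \tag{16}$$

Next, if the subsequence uses more than $(1-\eta)H$ of the $j$-cells in a $(j+p)$-cell, it fills that cell. These fillings take place in disjoint time intervals. Fewer than $N_{j+p+3}$ of the intervals cross a boundary between $(j+p+3)$-periods, and the others are counted by $W'$. Therefore
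$$O_j\le H\big[(1-\eta)O_{j+p}+5\eta\,(S_{j+p+3}+m)\ln Q\big]. \tag{17}$$

Let $\rho=Q(1-\eta/2)^{1/p}\ge Q/2$, let $Z$ be $m$ plus the number of $m$-cells visited before time $n$, and put $z_j=2^{p+3}Z\rho^{m-j}$. We show by downward induction that
$$O_j\le z_j,\qquad N_j\le2Bz_j .$$
The first bound is immediate for $j>m-p-3$, and the second for $j=m$. If both hold above level $j$, then $S_i+m\le5Bz_i$ for $i>j$. Since $25B\rho^{-3}\ln Q\le1/2$ for large $Q$, Eq. (17) gives $O_j\le H(1-\eta/2)z_{j+p}=z_j$. Equation (16) then gives $N_j\le Bz_j(1+10CQ^{-\epsilon}\ln Q)\le2Bz_j$.

Finally, $|\mathcal A|\le t_{j_0}N_{j_0}$ and $\mathbb E(Z)\le m+C$. Thus $\mathbb E(L_n)=O(m\rho^m)$, so $\theta_+\le\ln\rho/(\nu\ln Q)$, which implies the lemma. ∎

To apply the lemma, consider first the pattern $U_0$ that visits *all* of $K_0$ consecutive cells of length $r$ in order. Their left endpoints form one of its words, so $c(U_0)\le K_0a(r)$.

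For a lower bound, let $g$ be the least positive integer with $(g-1)^{\nu-1}\ge3$. By (C1) and (5), going from any point of a cell to the cell $g$ places above it costs at least $a(r)$ when $r$ is large. Keeping only every $g$th cell, we obtain, for $K_0\ge2g$ and large $r$,
$$K_0^\epsilon/C\le c(U_0)/\bar a(K_0r)\le2K_0^\epsilon. \tag{18}$$

Fix $Q$ with $Q^\epsilon\ge C_1\ln Q$. Take $H=K_0=Q^p$ with $p$ large, and $\eta=1/H$. Then $F_r(H,\eta)=U_0$, and (18) implies (14). This proves part (i) of the Theorem.

### B. A limit on the saving produced by omissions

For part (ii) we need (14) with a much larger $\eta$. We get it by showing that, once the cost is high, a few omitted layers hardly lower it.

**Lemma 3.** *Let $U$ be a pattern with letters in $[0,h]$. Put $A=\bar a(h)$ and suppose that $c(U)=vA$ with $v\ge3$. Let $K=2^J$ with $J\ge1$. Let $V$ consist of the words of the stack of $K$ copies of $U$ with at most $s\le K/v^2$ layers omitted. Then, with an absolute constant $C$,*
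$$KA\,(v-CJ^3)\le c(V)\le KA\,(v+1).$$

*Proof.* Put $u=vA$, and let $u_k$ be the cost of a stack of $k$ copies of $U$. By (C3), $|u_{k+1}-u_k-u|\le A$. This proves the upper bound and the case $s=0$, so we may assume $v^2\le K$.

We consider runs that begin at a stopping time in some layer and continue through layer $K-1$ without omissions. The *index* of a run is the layer on which it is working, or $K$ on completion. Since $v\ge3$, every word of $U$ has two distinct letters, so an index increases by at most one per time step. A run of index $i$ has remaining cost
$$a(Y_t-ih)+u_{K-i}-2u\le R(t)\le a(Y_t-ih)+u_{K-i}. \tag{19}$$
For the upper bound, go to $ih$ and begin the layer afresh. For the lower bound, finishing the current layer costs at least $a(Y_t-ih)-A$, and the later layers cost at least $u_{K-i-1}-A\ge u_{K-i}-u-2A$. Both bounds also hold at completion.

*Propagation of a lag.* Begin two runs at the same stopping time, in layers $y$ and $y-d$. Follow them until the first has cleared $k$ layers, where $1\le d\le k$ and $y+k\le K$. The second never overtakes the first. Let $d_t$ be the difference of their indices and $d^*\le2k$ its maximum. By (C4) and (19), the difference of their remaining costs, divided by $u$, is a martingale $D_t$ with
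$$|D_t-d_t|\le2d_t/v+2 .$$

Fix an integer $b\in(d,2k]$ and put $m=\lceil b/v\rceil\le k$. Stop also if $d_t$ reaches $b$. Sample $D_t$ whenever the two runs have together cleared at least $m$ further layers, and when we stop. There are at most $3k/m+1\le4k/m$ increments, each of size at most $(m+1)+2(2m+2)\le10m$.

For $d_t$ to reach $b$, the martingale must rise by at least $b-d-8m$. If $b-d\ge88\sqrt{kmJ}$, Azuma's inequality [13] bounds the probability of this by
$$\exp\Big[-\frac{(b-d-8m)^2}{800km}\Big]\le e^{-8J}\le K^{-8}.$$
Taking a union over $b$, we find that, except with probability $K^{-7}$,
$$d^*\le d+88\sqrt{kJ(d^*+v)/v}\le d+\frac{d^*+v}{2J}+\frac{CJ^2k}{v}.$$
Rearranging gives
$$d^*\le(1+1/J)\big(d+v+CJ^2k/v\big). \tag{20}$$

Let $T(y,l)$ be the earliest time by which layers $0,\dots,y-1$ can be cleared with at most $l$ omissions. These are stopping times. Outside an event of probability at most $K^{-3}$, Eq. (20) holds for all admissible $y,d,k$ and all starting times $T(y,l)$ with $l\le s$.

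*Adding the lags.* The time $T(y+1,l)$ is the smaller of $T(y,l-1)$ and the time at which layer $y$ is cleared when begun at $T(y,l)$. The first option is absent if $l=0$. Tracing this recursion back from $T(K,s)=T_V$ gives times $0=\tau_0\le\dots\le\tau_K=T_V$, each of the form $\tau_y=T(y,l)$. At most $s$ layers are omitted, and for these $\tau_{y+1}=\tau_y$. Every other layer $y$, begun at $\tau_y$, is cleared at $\tau_{y+1}$.

For a dyadic block of layers $I=[x,z)$, consider the run without omissions begun in layer $x$ at time $\tau_x$. Define $d(I)$ by letting $z-d(I)$ be its index at time $\tau_z$. Then $0\le d(I)\le|I|$, and $d(I)=0$ if $I$ contains no omitted layer.

Split $I$ into halves $I_1=[x,y)$ and $I_2=[y,z)$. The run just considered is never behind a fresh run begun at time $\tau_y$ in layer $y-d(I_1)$. Comparing that fresh run with the one begun at $\tau_y$ in layer $y$ gives
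$$d(I)\le d(I_2)+d^*.$$
Here $d^*=0$ if $d(I_1)=0$. Otherwise $d^*$ obeys (20) with $d=d(I_1)$ and $k=|I|/2$.

Let $\Sigma_j$ be the sum of $d(I)$ over the blocks of length $2^j$. At most $s$ of them contain an omission, so $\Sigma_0\le s$ and
$$\Sigma_j\le(1+1/J)\big(\Sigma_{j-1}+sv+CJ^2K/v\big).$$
Since $sv\le K/v$, we obtain $\Sigma_J\le CJ^3K/v$.

At time $T_V$ the walk is in $[0,Kh]$ and the run of the full stack has index $K-\Sigma_J$. By (19), its remaining cost is at most $KA+\Sigma_J(u+A)\le CJ^3KA$. On the exceptional event it is still at most $2Ku$. As $v\le K$, we get $\mathbb ER(T_V)\le CJ^3KA$. The lemma follows from (C2), which gives $c(V)=u_K-\mathbb ER(T_V)$. ∎

### C. Iteration over scales

Let $\epsilon$ be small. Choose
$$Q=2^{\lceil\epsilon^{-2}\rceil},\qquad J=\lceil\Lambda^2\rceil,\qquad K=2^J,\qquad\lambda=\epsilon\ln K,\qquad\omega=\epsilon^{100}.$$
Then $Q^\epsilon\ge C_1\ln Q$. Let $K_0$ be the least power of $2$ with $K_0^\epsilon\ge\Lambda^5/\epsilon$.

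Start from the pattern $U_0$ of Eq. (18). Let $U_{k+1}$ be the stack of $K$ copies of $U_k$ with at most $\omega K$ layers omitted, and put $v_k=c(U_k)/\bar a(K_0K^kr)$.

As long as $v_0\le v_k\le\epsilon^{-50}$, Lemma 3 applies and $J^3/v_k=O(\epsilon\Lambda)=o(\lambda)$. Also $K\bar a(h)/\bar a(Kh)\to e^\lambda$ as $h\to\infty$. For large $r$, therefore,
$$e^{\lambda/2}\le v_{k+1}/v_k\le e^{2\lambda}.$$
Together with (18), this shows inductively that the condition on $v_k$ persists up to $N=\lceil24\Lambda/\lambda\rceil$, and that
$$\epsilon^{-13}\le v_N\le\epsilon^{-50}.$$

Apply Lemma 3 once more, now with $K'=2^{J'}$ copies of $U_N$ and at most $\omega K'$ omissions. Choose $J'\in[\epsilon^{-4},2\epsilon^{-4}]$ so that $H=K_0K^NK'$ is a power of $Q$. Since $CJ'^3\le v_N/2$, the resulting pattern satisfies
$$c(U_{N+1})/\bar a(Hr)\ge(K')^\epsilon\ge2^{1/\epsilon^3}\ge Q^7$$
for large $r$.

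An increasing word that misses less than a fraction $\omega^k/K_0$ of the cells of length $r$ under $U_k$ contains a word of $U_k$. For $k=0$ it misses no cell. For the induction step, if it misses less than a fraction $\omega^{k+1}/K_0$, then fewer than a fraction $\omega$ of the layers can miss a fraction $\omega^k/K_0$ or more, and those layers may be omitted.

By (C1), condition (14) therefore holds with $\eta=\omega^{N+1}/K_0$. Since $N\Lambda=O(1/\epsilon)$,
$$\ln\frac1\eta=\ln K_0+100\Lambda(N+1)=\frac{\Lambda+5\ln\Lambda+O(1)}\epsilon,\qquad \ln H=O(\epsilon^{-4}).$$
Lemma 2 now gives the upper bound in (2). This completes the proof of the Theorem.

## V. Summary and conclusions

For tail index $\nu>2$ the LIS exponent is $1/2$ [3]. We have shown that just below $\nu=2$ it equals $1/\nu$ minus a positive correction whose logarithm is
$$\ln\Big(\frac1\nu-\theta_\pm\Big)=-\frac{\ln(1/\epsilon)+O\big(\ln\ln(1/\epsilon)\big)}{\epsilon}.$$
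The power law sought in [6] thus exists, in the form $\theta_\pm-\frac12\sim(2-\nu)/4$. The series (3) converges, but to $1/\nu$, which part (i) shows is never the true exponent in the range $1<\nu<2$. Hence $\theta_\pm$ cannot be continued analytically through $\nu=2$ from below. The bounds are the same for continuous and integer-valued increments, and for weakly and strictly increasing subsequences.

Part (i) also bears on the interpretation of the simulations. The value $0.599(1)$ fitted in [5] for stable increments of index $7/4$ exceeds $4/7\approx0.571$, so it must be an effective exponent at finite $n$. The value $0.588(7)$ found in [6] for $\nu=3/2$ is compatible with the bound $2/3$.

The constant $\epsilon_0$ produced by our proof is very small, so part (ii) gives no numerical prediction at the simulated values of $\nu$. We have not proved that $\theta_-=\theta_+$, and we have not treated $\nu=2$ itself or $\nu\le1$. A natural next question is whether the two powers of $\Lambda$ in (2) can be brought together.
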